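\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\setlist[enumerate]{label={\upshape(\arabic*)}}

\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\MUR}{\mathrm{MU}_{\mathbf R}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\Sph}{\mathbf S}
\newcommand{\E}{\mathbf E}
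\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\uH}{\mathrm H}
\newcommand{\uE}{\mathrm E}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\W}{\mathsf W}
\newcommand{\T}{\mathsf T}
\newcommand{\MFG}{\mathsf M_{\mathrm{FG}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ot}{\mathcal O^{\mathrm{top}}}
\newcommand{\Os}{\mathcal O^{\mathrm{syn}}}
\newcommand{\F}{\mathcal F}
\newcommand{\Gs}{\Gamma^{\mathrm{syn}}}
\newcommand{\fg}{\widehat{\mathbf G}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Synthetic global sections without tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carrick, Davies and van Nigtevecht gave a cohomological criterion for the synthetic analogue functor $\nu$ to commute with the global sections of an even-periodic derived stack, assuming that the stack is tame over the moduli stack of formal groups. We prove the criterion without this assumption, and for all complex-orientable spectral Deligne--Mumford stacks. Tameness turns out to be equivalent to the synthetic global sections being bounded below. This determines when the homotopy fixed-point spectral sequence of a finite group action is an Adams--Novikov spectral sequence. The criterion extends to all quasi-coherent sheaves on a noetherian even-periodic stack, but an example built from Real bordism shows that it does not extend to all sheaves in general.
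\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let a finite group $G$ act on a complex-orientable $\E_\infty$-ring $E$. One can approach $\pi_*E^{hG}$ through the homotopy fixed-point spectral sequence (HFPSS), or through the Adams--Novikov spectral sequence (ANSS) of $E^{hG}$. For complex conjugation on $\KU$ the two coincide, while for the trivial action of $C_2$ on $\KU$ they do not. They are compared by the map
\[
\nu(E^{hG})\to(\nu E)^{hG}
\]
in Pstr\k{a}gowski's $\infty$-category of $\MU$-synthetic spectra \cite{Pst}, and one would like to know exactly when this map is an equivalence.

Carrick, Davies and van Nigtevecht \cite{CDvN} study this question for an even-periodic refinement $(\X,\Ot)$ of a flat map $\X\to\MFG$ to the moduli stack of formal groups. They introduce the synthetic $\E_\infty$-ring
\[
\Os(\X)=\lim_{\substack{U\to\X\text{ \'etale}\\ U\text{ affine}}}\nu(\Ot(U))
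\]
and show that it encodes the descent spectral sequence (DSS). Their main theorem \cite[Th.A, Th.3.21]{CDvN} reads off the connectivity of $\Os(\X)$ from the cohomology of $\Y=\X\times_{\MFG}\Spec L$, where $L$ is the Lazard ring. It assumes that $\X\to\MFG$ is \emph{tame}: at each geometric point, the automorphisms that act trivially on the formal group form a group of order invertible in the ground field. The proof also uses a theorem of Mathew--Meier \cite[Th.4.14]{MM} that is stated for noetherian stacks. We show that neither restriction is needed.

We can also dispense with evenness, periodicity and Landweber exactness. Call a spectral Deligne--Mumford stack \emph{complex-orientable} if its rings of sections over affines are complex orientable.

\begin{theoremalph}[Theorem~\ref{thm:main}]\label{thmA}
Let $(\X,\Ot)$ be any even-periodic refinement. The comparison map
\[
\nu(\Ot(\X))\to\Os(\X)
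\]
is an equivalence if and only if $\uH^s(\Y,\omega^{\otimes t})=0$ for all $t$ and all $s>0$. More generally, for any complex-orientable stack and any $n\ge0$, the synthetic spectrum $\Os(\X)$ is $(-n)$-connective if and only if
\[
\uH^s(\X,\pi_t(\MU\otimes\Ot))=0\qquad\text{for all $t$ and all $s>n$.}
\]
\end{theoremalph}

The necessity of the vanishing condition is formal. To prove its sufficiency, we show that it forces tameness, and then treat tame stacks by a new argument that has no noetherian or height restriction. As a result, tameness can itself be read off from $\Os(\X)$. The stack $\Y$ and the notion of tameness make sense for all complex-orientable stacks; see Definition~\ref{def:tame}.

\begin{theoremalph}[Theorem~\ref{thm:tameness}]\label{thmB}
For a complex-orientable stack $(\X,\Ot)$, the following are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item it is tame;
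\item $\Os(\X)$ is bounded below;
\item $\uH^s(\Y,\cO_\Y)=0$ for all large $s$.
\end{enumerate}
\end{theoremalph}

In particular, $\nu$ never preserves the global sections of a stack that is not tame. This is so even when the spectral global sections functor preserves all colimits, which can happen; see Example~\ref{ex:antipodal}. For quotient stacks we obtain a dichotomy which answers the opening question. A sufficient condition was given in \cite[Th.4.3]{CDvN}.

\begin{theoremalph}[Theorem~\ref{thm:hfpss}]\label{thmC}
Let a finite group $G$ act on a complex-orientable $\E_\infty$-ring $E$. If $1\in\MU_0E$ is of the form $\sum_{g\in G}g(a)$, then $\nu(E^{hG})\to(\nu E)^{hG}$ is an equivalence. Otherwise $(\nu E)^{hG}$ is not bounded below, and the map from the ANSS to the HFPSS is not an isomorphism on $\uE_2$-pages.
\end{theoremalph}

It is natural to ask whether the structure sheaf in Theorem~\ref{thmA} can be replaced by any quasi-coherent sheaf. The answer is no, but a failure requires wild points at or near infinite height.

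\begin{theoremalph}[Theorems~\ref{thm:sheaves} and~\ref{thm:counter}]\label{thmD}
Let $(\X,\Ot)$ be an even-periodic refinement that is tame in a neighbourhood of each point of infinite height. This holds, for instance, if $\X$ is noetherian. Then for every quasi-coherent sheaf $\F$, the map
\[
\nu(\Gamma(\X,\F))\to\lim_U\nu(\F(U))
\]
is an equivalence if and only if $\uH^s(\X,\pi_t(\MU\otimes\F))=0$ for all $t$ and all $s>0$. The conclusion fails for the quotient of $\Spec\MUP$ by complex conjugation.
\end{theoremalph}

Along the way we obtain a criterion for $\nu$ to preserve the limit of an arbitrary diagram of $E(h)$-local spectra; see Theorem~\ref{thm:limits}.

Let us indicate the other work closest to ours. For $\X$ affine over $\MFG$, the agreement of the DSS and the ANSS goes back to unpublished work of Meier and of Devalapurkar, as explained in \cite{CDvN}. That paper also refers to \cite{vN} for a treatment of the DSS of quasi-coherent sheaves in synthetic spectra. Balderrama, Davies and Linskens \cite{BDL} extend the affineness theorem of \cite{MM} to complex-periodic stacks of bounded height.

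Our proof adapts two known ideas. The finite complex of \S\ref{ssec:smith} is built with J.~Smith's idempotent, as in the Hopkins--Ravenel proof of the smash product theorem \cite[\S8.3, App.C]{Rav}. Pstr\k{a}gowski and VanKoughnett \cite[\S7]{PV} use such a complex to prove Postnikov completeness of synthetic spectra based on Morava E-theory. The cohomology class of \S\ref{ssec:class} is built by the method of Venkov and Quillen \cite{Qui}. Illusie--Zheng \cite{IZ} extend Quillen's theory to the \'etale cohomology of stacks, and Lau \cite{Lau} to the coherent cohomology of finite quotients of affine schemes. Theorems~\ref{thmA}--\ref{thmC} use neither the nilpotence theorem nor the smash product theorem.

\subsection*{Outline}

In \S\ref{sec:syn} we give two conditions under which the connectivity of a synthetic spectrum can be tested modulo $\tau$. In \S\ref{sec:stacks}, which is pure algebraic geometry, we show that a stack is tame if and only if its structure sheaf has bounded cohomology. These are combined in \S\ref{sec:main} to prove Theorems~\ref{thmA} and~\ref{thmB}. Theorems~\ref{thmC} and~\ref{thmD} are proved in \S\ref{sec:app}.

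\subsection*{Conventions}
\begin{itemize}
\item A \emph{stack}, other than $\MFG$, is a quasi-compact Deligne--Mumford stack whose diagonal is quasi-compact and separated. This includes the quasi-compact separated stacks of \cite{CDvN}. Quasi-compactness cannot be dropped from Theorem~\ref{thmA}; see Example~\ref{ex:product}. We do not treat non-separated diagonals.
\item A stack is \emph{tame} if the automorphism group of each geometric point has order invertible in the ground field. Representable means representable by algebraic spaces.
\item Synthetic spectra are based on $\MU$ and graded by stem and filtration, as in \cite{CDvN}. Thus $\Sph^{k,s}=\Sigma^{-s}\nu\Sph^{k+s}$, the element $\tau$ has bidegree $(0,-1)$, and $\Sigma=\Sigma^{1,-1}$.
\item An \emph{even complex} is a finite spectrum built from even-dimensional cells. We write $P_j$ for the $2j$-skeleton of $\MU$, in a cell structure with only even cells.
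\end{itemize}

\section{Connectivity of synthetic spectra}\label{sec:syn}

\subsection{Reduction modulo \texorpdfstring{$\tau$}{tau}}

We use the following facts about the $\infty$-category $\Syn$ of synthetic spectra.
\begin{enumerate}[label={\upshape(S\arabic*)}]
\item\label{S:cell} The bigraded spheres are compact generators \cite[Th.6.2]{Pst}.
\item\label{S:nu} The functor $\nu$ is fully faithful and lax symmetric monoidal, and $\tau$-inversion is left inverse to it. It preserves filtered colimits, and cofibre sequences that are short exact on $\MU$-homology. The map $\nu P\otimes\nu T\to\nu(P\otimes T)$ is an equivalence if $P$ is a filtered colimit of finite spectra with projective $\MU$-homology \cite[\S4]{Pst}.
\item\label{S:mod} If $M$ admits a homotopy $\MU$-module structure, then $\pi_{*,*}\nu M\cong\pi_*M[\tau]$ naturally, with $\pi_kM$ in bidegree $(k,0)$ \cite[Pr.4.60]{Pst}.
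\item\label{S:t} A synthetic spectrum $S$ is $(-n)$-connective if and only if $\nu\MU_{*,s}(S)=0$ for all $s>n$ \cite[Th.4.18]{Pst}.
\item\label{S:lim} For any diagram of spectra, the map $\nu(\lim T_\alpha)\to\lim\nu T_\alpha$ is a connective cover \cite[Pr.1.6]{CDvN}.
\end{enumerate}
If $P$ is an even complex, then $\nu P$ is dualisable. By \ref{S:cell} and \ref{S:nu},
\begin{equation}\label{eq:colim}
\nu\MU_{k,s}(S)\cong\colim_j\pi_{k,s}(\nu P_j\otimes S).
\end{equation}
Recall that $S$ is \emph{$\tau$-complete} if the tower $\cdots\to\Sigma^{0,-2}S\to\Sigma^{0,-1}S\to S$ has zero limit. Such objects are closed under limits and under tensoring with dualisable objects, and equivalences between them are detected modulo $\tau$. By \ref{S:cell} and \ref{S:mod}, $\nu M$ is $\tau$-complete for every homotopy $\MU$-module $M$.

\begin{lemma}\label{lem:tau}
Let $S$ be a synthetic spectrum and $n$ an integer.
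\begin{enumerate}
\item If $\pi_{*,s}S=0$ for $s>n$, then the same holds for $S/\tau$.
\item Suppose that $\pi_{*,s}(S/\tau)=0$ for $s>n$. If $S$ is $\tau$-complete, or if a fixed power of $\tau$ kills $\pi_{*,s}S$ for all large $s$, then $\pi_{*,s}S=0$ for $s>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exact sequence
\[
\pi_{k,s+1}S\xrightarrow{\tau}\pi_{k,s}S\to\pi_{k,s}(S/\tau)\to\pi_{k-1,s+2}S
\]
gives (1). In (2), it shows that for $s>n$ the tower $\cdots\to\pi_{k,s+1}S\to\pi_{k,s}S$ consists of surjections. If $S$ is $\tau$-complete, this tower has zero limit by the Milnor sequence, so its terms vanish. In the other case, $\pi_{k,s}S=\tau^j\pi_{k,s+j}S$ is zero for large $j$.
\end{proof}

Applying this to $\nu\MU\otimes S$ gives the following.

\begin{cor}\label{cor:nak}
A synthetic spectrum $S$ is $(-n)$-connective if and only if $S$ is bounded below and $S/\tau$ is $(-n)$-connective.
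\end{cor}

\subsection{Two criteria for being bounded below}

The hypothesis of being bounded below does not follow from $\tau$-completeness, since $\nu\MU\otimes S$ need not be $\tau$-complete when $S$ is. We give two ways of verifying it.

\begin{prop}\label{prop:test}
Let $S$ be $\tau$-complete, and let $F$ be a nonzero even complex. Suppose that
\[
\pi_{*,s}(\nu(F\otimes P)\otimes S/\tau)=0
\]
for all $s>N$ and all even complexes $P$. Then $S$ is $(-N)$-connective.
\end{prop}

\begin{proof}
Each $\nu P_j\otimes\nu F\otimes S$ is $\tau$-complete, so by Lemma~\ref{lem:tau} its homotopy vanishes in filtrations $s>N$. By \eqref{eq:colim}, so does $\nu\MU_{*,*}(\nu F\otimes S)$. But $\nu\MU\otimes\nu F$ is a nonempty sum of objects $\Sigma^{2i,0}\nu\MU$.
\end{proof}

The second criterion is needed only in \S\ref{ssec:sheaves}. A spectrum is \emph{$\MU$-nilpotent} if it lies in the thick subcategory generated by the spectra $\MU\otimes T$. Let $I$ be the fibre of the unit $\Sph\to\MU$. If $R$ is $\MU$-nilpotent, then $I^{\otimes a}\otimes R\to R$ is null for some $a\geq1$. Indeed, this holds for $\MU\otimes T$ with $a=1$, and the exponents add in cofibre sequences.

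\begin{prop}\label{prop:nilp}
Let $R$ be an $\MU$-nilpotent $\E_1$-ring and $S$ a $\tau$-complete $\nu R$-module. If $S/\tau$ is $(-n)$-connective, then so is $S$.
\end{prop}

\begin{proof}
Choose $a$ so that $I^{\otimes a}\to\Sph\to R$ is null. Let $J$ be the fibre of $\Sph^{0,0}\to\nu\MU$. By \ref{S:nu} we have $J=\Sigma^{-1}\nu(\MU/\Sph)$, and hence $\Sigma^{0,-a}J^{\otimes a}\cong\nu(I^{\otimes a})$. The composite
\[
\nu(I^{\otimes a})\xrightarrow{\tau^a}J^{\otimes a}\to\Sph^{0,0}\to\nu R
\]
is a map between synthetic analogues that is null after inverting $\tau$. By \ref{S:nu}, it is null.

Let $P$ be an even complex and put $T=\nu P\otimes S$. This is a $\tau$-complete $\nu R$-module, and $T/\tau$ is $(-n)$-connective. Let $Q$ be the cofibre of $J^{\otimes a}\to\Sph^{0,0}$. By the previous paragraph, $\tau^a\colon\Sigma^{0,-a}T\to T$ factors through $\Sigma^{0,-a}Q\otimes T$. As $T$ is $\tau$-complete, it then factors through $\Sigma^{0,-a}(Q\otimes T)^\wedge_\tau$.

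The object $Q$ has a finite filtration with quotients $\nu\MU\otimes J^{\otimes i}$ for $0\le i<a$, and the $i$-th quotient is a sum of objects $\Sigma^{k,i}\nu\MU$. Hence $\pi_{*,s}(Q\otimes T/\tau)=0$ for $s\ge n+a$. By Lemma~\ref{lem:tau}, the same holds for $(Q\otimes T)^\wedge_\tau$. It follows that $\tau^a$ kills $\pi_{*,s}T$ for $s\ge n+a$.

Taking $P=P_j$ and using \eqref{eq:colim}, we find that $\tau^a$ kills $\nu\MU_{*,s}(S)$ for $s\geq n+a$. Now apply Lemma~\ref{lem:tau} to $\nu\MU\otimes S$.
\end{proof}

\section{The cohomology of tame and wild stacks}\label{sec:stacks}

\subsection{D\'evissage}

An \emph{excision square} for a stack $\sZ$ consists of a quasi-compact open substack $\sZ^\circ$ and a representable \'etale map of stacks $\W\to\sZ$ that is an isomorphism over the reduced complement $\mathsf C$ of $\sZ^\circ$. We put $\W^\circ=\W\times_\sZ\sZ^\circ$. Cohomology with supports in $\mathsf C$ is the same on $\sZ$ and on $\W$, so there is a Mayer--Vietoris sequence
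\[
\cdots\to\uH^{s-1}(\W^\circ,M)\to\uH^s(\sZ,M)\to\uH^s(\sZ^\circ,M)\oplus\uH^s(\W,M)\to\uH^s(\W^\circ,M)\to\cdots.
\]
Moreover,
\begin{equation}\label{eq:sqzero}
\text{the kernel of }\uH^*(\sZ,\cO)\to\uH^*(\sZ^\circ,\cO)\times\uH^*(\W,\cO)\text{ has square zero.}
\end{equation}
Indeed, a class that vanishes on $\sZ^\circ$ lifts to cohomology with supports in $\mathsf C$, and $\uH^*(\sZ,\cO)$ acts on the latter through $\uH^*(\W,\cO)$.

The next lemma is a form of Rydh's \'etale d\'evissage \cite[Th.D]{Ryd}. We include the proof in order to keep track of the groups involved.

\begin{lemma}\label{lem:dev}
For every stack $\sZ$ there is an integer $m\ge1$ with the following properties.
\begin{enumerate}
\item The automorphism group of every geometric point has order dividing $m$.
\item Let $\mathcal P$ be a class of stacks with a representable map to $\sZ$. Suppose that $\mathcal P$ contains all those of the form $[\Spec A/G]$ with $|G|$ dividing $m$, and that it contains a stack whenever it contains the other three corners of an excision square for that stack. Then $\mathcal P$ contains $\sZ$.
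\end{enumerate}
\end{lemma}

\begin{proof}
Choose an \'etale surjection $U\to\sZ$ with $U$ affine. It is quasi-compact and separated, so it is quasi-affine, and its geometric fibres have at most $D$ points for some $D$. Put $m=D!$. Automorphism groups act freely on these fibres, which gives (1).

Let $Q$ be a quasi-affine scheme with an action of a group $G$ of order dividing $m$, and with a representable map $[Q/G]\to\sZ$. Each orbit lies in an invariant affine open, so finitely many such opens cover $Q$, and their intersections are again affine. A cover by two quasi-compact opens is an excision square. By induction on the number of opens, $[Q/G]$ lies in $\mathcal P$.

For $1\le i\le D$, let $U_i$ be the complement of all the diagonals in the $i$-fold fibre power of $U$ over $\sZ$. The diagonals are open and closed, so $U_i$ is quasi-affine. The map $\W_i=[U_i/\Sigma_i]\to\sZ$ is representable and \'etale. Its geometric fibre is the set of $i$-element subsets of the corresponding fibre of $U$. Its image $\sZ_i$ is therefore the open substack where that fibre has at least $i$ points, and $\W_i\to\sZ_i$ is an isomorphism over the reduced complement of $\sZ_{i+1}$. Both $\W_i$ and $\W_i\times_\sZ\sZ_{i+1}$ lie in $\mathcal P$ by the previous paragraph. Descending induction from $\sZ_{D+1}=\emptyset$ shows that $\sZ_1=\sZ$ lies in $\mathcal P$.
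\end{proof}

Any multiple of $m$ has the same properties. The lemma also recovers the fact that quasi-coherent cohomology commutes with filtered colimits.

\begin{mydef}
A \emph{local chart} of a stack $\sZ$ is a representable map $\T=[\Spec R/H]\to\sZ$, where $R$ is a strictly henselian local ring and $H$ is a finite group acting on $R$ and acting trivially on its residue field.
\end{mydef}

Here $H$ is the automorphism group of the closed point of $\T$, so it embeds in an automorphism group of $\sZ$.

\begin{lemma}\label{lem:charts}
\leavevmode
\begin{enumerate}
\item For a finite group $G$, every local chart $[\Spec R/H]\to BG$ is induced by an injective homomorphism $H\to G$.
\item If $M$ is a quasi-coherent sheaf on $\sZ=[\Spec A/G]$, then a class in $\uH^s(\sZ,M)$ that vanishes on every local chart is zero.
\item Given an excision square for $\sZ$, every local chart of $\sZ$ factors through $\sZ^\circ$ or $\W$.
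\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $G$-torsor is trivial on the connected scheme $\Spec R$, so its descent datum is a homomorphism. This is injective because the map is representable.

(2) Let $B'$ be a strict henselisation of $B=A^G$ at a prime, and put $A'=A\otimes_BB'$. By flatness, $A'^G=B'$ and
\[
\uH^s(G,M)\otimes_BB'\cong\uH^s(G,M\otimes_BB').
\]
The ring $A'$ is integral over $B'$, and $G$ permutes its maximal ideals transitively. It is therefore a finite product of henselian local rings, whose residue fields are purely inseparable over that of $B'$. If $R$ is one factor and $H$ is its stabiliser, then $[\Spec A'/G]=[\Spec R/H]$ is a local chart. So the class vanishes after tensoring with every $B'$, and hence is zero.

(3) If the closed point of $\Spec R$ maps to $\sZ^\circ$, then so does all of $\Spec R$. Otherwise, the \'etale map $\W\times_\sZ\Spec R\to\Spec R$ is an isomorphism over the closed point, so it has a unique section. By uniqueness, this section is $H$-equivariant.
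\end{proof}

\subsection{A vanishing theorem}

Call a vector bundle $V$ on a stack \emph{pointwise projective} if, for every geometric point $z$ with ground field $k$, the fibre $V_z$ is a projective $k[\Aut(z)]$-module. This property is preserved by representable pullback. The structure sheaf of a tame stack is an example, and in that case the following result is contained in \cite[Th.2.1]{HR}.

\begin{prop}\label{prop:vanish}
Let $V$ be a pointwise projective vector bundle on a stack $\sZ$. There is an integer $N$ such that $\uH^s(\sZ,V\otimes M)=0$ for all $s>N$ and all quasi-coherent $M$. If $\sZ=[\Spec A/G]$, one can take $N=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:dev} and the Mayer--Vietoris sequence, it suffices to prove the last claim. By Lemma~\ref{lem:charts}(2), we may assume that $\sZ=[\Spec R/H]$ is a local chart. Let $k$ be the residue field of $R$.

As $V\otimes_Rk$ is a projective $k[H]$-module, its identity map equals $\sum_hh\bar\phi h^{-1}$ for some $k$-linear endomorphism $\bar\phi$. Lift $\bar\phi$ to $\phi\in\operatorname{End}_R(V)$. Then $u=\sum_hh\phi h^{-1}$ commutes with $H$, and is invertible by Nakayama's lemma. The endomorphism $\psi=u^{-1}\phi\otimes1$ of $V\otimes_RM$ satisfies $\sum_hh\psi h^{-1}=1$. So $V\otimes_RM$ is a summand of an induced $H$-module, and has no higher cohomology.
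\end{proof}

\subsection{A non-nilpotent class}\label{ssec:class}

\begin{theorem}\label{thm:class}
Let $\sZ$ be a stack and $p$ a prime. There is a class $\xi\in\uH^*(\sZ,\cO_\sZ)$ of positive even degree whose pullback along every representable map $\Spec k\times BC_p\to\sZ$, with $k$ algebraically closed of characteristic $p$, is not nilpotent.

Consequently, $\sZ$ is tame if and only if $\uH^s(\sZ,\cO_\sZ)=0$ for all large $s$.
\end{theorem}

\begin{proof}
Choose $m$ as in Lemma~\ref{lem:dev} and divisible by $p$. Put $d=m-m/p$. For a group $G$ of order dividing $m$, define
\[
\gamma_G=c_d\bigl(\mathbf C[G]^{\oplus m/|G|}\bigr)\in\uH^{2d}(G,\Z).
\]
This is a torsion class, and it restricts to $\gamma_H$ along every injection $H\to G$. For $G=C_p$, the total Chern class is $\prod_{i=1}^{p-1}(1+ix)^{m/p}$, where $x$ generates $\uH^2(C_p,\Z)$. Hence $\gamma_{C_p}=\pm x^d$, whose image in $\uH^*(C_p,k)$ is not nilpotent.

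If $\sZ'$ is representable over $\sZ$ and $\T=[\Spec R/H]$ is a local chart of $\sZ'$, then $|H|$ divides $m$. We write $\gamma_\T\in\uH^{2d}(\T,\cO)$ for the image of $\gamma_H$. Let $\mathcal P$ be the class of those $\sZ'$ with the following two properties.
\begin{enumerate}[label=(\roman*)]
\item A class of even degree in $\uH^*(\sZ',\cO)$ that vanishes on all local charts is nilpotent.
\item For some $e\ge1$, there is a torsion class in $\uH^{2de}(\sZ',\cO)$ that restricts to $\gamma_\T^e$ on every local chart $\T$.
\end{enumerate}
A quotient $[\Spec A/G]$ with $|G|$ dividing $m$ lies in $\mathcal P$. Property (i) follows from Lemma~\ref{lem:charts}(2), and the image of $\gamma_G$ satisfies (ii) by Lemma~\ref{lem:charts}(1).

Now take an excision square for $\sZ'$ whose other corners $\sZ^\circ$, $\W$ and $\W^\circ$ lie in $\mathcal P$. Property (i) for $\sZ'$ follows from \eqref{eq:sqzero}. For (ii), choose classes $\xi_1$ on $\sZ^\circ$ and $\xi_2$ on $\W$ as in (ii). After passing to powers, we may assume that they have the same exponent $e$. Let $q\geq 1$ be an integer killing both, and let $a$ and $b$ be their restrictions to $\W^\circ$. By (i) for $\W^\circ$, we have $(b-a)^t=0$ for some $t\geq1$. Put $f=q\cdot t!$. Then $q$ divides $\binom fi$ for $0<i<t$, and so
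\[
b^f=\sum_{i<t}\binom fi a^{f-i}(b-a)^i=a^f.
\]
By the Mayer--Vietoris sequence, some class $\zeta$ on $\sZ'$ restricts to $\xi_1^f$ and $\xi_2^f$. By Lemma~\ref{lem:charts}(3), it restricts to $\gamma_\T^{ef}$ on every local chart. Finally, $(q\zeta)^2=0$ by \eqref{eq:sqzero}, so $\zeta^2$ is a torsion class as required in (ii).

Lemma~\ref{lem:dev} now shows that $\sZ$ lies in $\mathcal P$. A representable map $\Spec k\times BC_p\to\sZ$ is a local chart, so the class in (ii) proves the first claim.

If $\sZ$ is not tame, then some geometric point of some characteristic $p$ has an automorphism of order $p$. This gives a map as in the statement, so all powers of $\xi$ are nonzero. If $\sZ$ is tame, apply Proposition~\ref{prop:vanish} to $V=\cO_\sZ$.
\end{proof}

\section{The connectivity of synthetic global sections}\label{sec:main}

\subsection{Complex-orientable stacks}

\begin{mydef}
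A \emph{complex-orientable stack} is a stack $\X$ with a sheaf $\Ot$ of complex-orientable $\E_\infty$-rings on its affine \'etale site, together with an isomorphism $\pi_0\Ot\cong\cO_\X$, such that each $U\mapsto\pi_t\Ot(U)$ is a quasi-coherent sheaf. For a quasi-coherent $\Ot$-module $\F$, we put
\[
\Gamma(\X,\F)=\lim_U\F(U),\qquad\Gs(\X,\F)=\lim_U\nu(\F(U)),
\]
with $U$ ranging over the affine \'etale site. We write $\Os(\X)=\Gs(\X,\Ot)$.
\end{mydef}

No compatibility between orientations on different affines is required. An \emph{even-periodic refinement} is a complex-orientable stack whose rings $\Ot(U)$ are even-periodic and Landweber exact. Modulo $\tau$, the homology of $\Gs$ can be computed without further hypotheses.

\begin{lemma}\label{lem:modtau}
The synthetic spectrum $S=\Gs(\X,\F)$ is $\tau$-complete. If $P$ is an even complex or $P=\MU$, then there are natural isomorphisms
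\[
\pi_{k,s}(\nu P\otimes S/\tau)\cong\uH^s(\X,\pi_{k+s}(P\otimes\F)).
\]
\end{lemma}

\begin{proof}
Each $\F(U)$ is a homotopy $\MU$-module, so $S$ is a limit of $\tau$-complete objects. By \ref{S:mod}, the spectrum $\map(\Sph^{t,0},\nu\F(U)/\tau)$ is the Eilenberg--Mac~Lane spectrum of $\pi_t\F(U)$. Quasi-coherent sheaves have no higher cohomology on affines, so passing to the limit gives
\[
\map(\Sph^{t,0},S/\tau)\cong R\Gamma(\X,\pi_t\F).
\]
Taking $\pi_{-s}$ proves the case $P=\Sph$. For an even complex $P$, we have $\nu P\otimes S\cong\Gs(\X,P\otimes\F)$ by dualisability and \ref{S:nu}. The case $P=\MU$ follows from \eqref{eq:colim}, as cohomology commutes with filtered colimits.
\end{proof}

Consider the following two stacks, both affine over $\X$:
\[
\X'=\Spec_\X\Bigl(\bigoplus_t\pi_{2t}\Ot\Bigr),\qquad\Y=\Spec_\X\Bigl(\bigoplus_t\pi_{2t}(\MU\otimes\Ot)\Bigr).
\]
An orientation of $\Ot(U)$ gives a formal group law over $\pi_{2*}\Ot(U)$, and the ring $\MU_{2*}\Ot(U)\cong\pi_{2*}\Ot(U)[b_1,b_2,\dots]$ classifies strict isomorphisms out of this law. These laws glue to a formal group $\fg$ over $\X'$, and $\Y\to\X'$ parametrises coordinates on $\fg$ with a prescribed linear term. So if $y$ is a geometric point of $\Y$ above a geometric point $x$ of $\X'$, then
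\begin{equation}\label{eq:aut}
\Aut(y)=\ker\bigl(\Aut(x)\to\Aut(\fg_x)\bigr).
\end{equation}
We also have
\begin{equation}\label{eq:HY}
\uH^s(\Y,\cO_\Y)\cong\bigoplus_t\uH^s(\X,\pi_{2t}(\MU\otimes\Ot)).
\end{equation}

\begin{mydef}\label{def:tame}
A complex-orientable stack $(\X,\Ot)$ is \emph{tame} if the stack $\Y$ is tame.
\end{mydef}

For an even-periodic refinement, we have $\Y\cong\X\times_{\MFG}\Spec L$ by \cite[Pr.2.4]{MM}. So Definition~\ref{def:tame} says that $\X\to\MFG$ is tame, in the sense used in \cite{CDvN,MM}. In this case $\omega$ is trivial on $\Y$, and $\MU\otimes\Ot$ has no odd homotopy. By \eqref{eq:HY}, for each $s$ the groups $\uH^s(\Y,\omega^{\otimes t})$ vanish for all $t$ if and only if the groups $\uH^s(\X,\pi_t(\MU\otimes\Ot))$ do.

\subsection{An even complex for a tame stack}\label{ssec:smith}

If $P$ is an even complex, then $P\otimes\Ot(U)$ is a free $\Ot(U)$-module on generators of even degree. Thus $V_P=\bigoplus_t\pi_{2t}(P\otimes\Ot)$ is a vector bundle on $\X'$. For any quasi-coherent $\F$, we may regard $\pi_*\F$ as a quasi-coherent sheaf on $\X'$, and there are K\"unneth isomorphisms
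\begin{equation}\label{eq:kunneth}
V_{P\otimes P'}\cong V_P\otimes V_{P'},\qquad\pi_*(P\otimes\F)\cong V_P\otimes\pi_*\F.
\end{equation}
The first is symmetric, without signs. We will make $V_P$ pointwise projective by means of Smith's idempotent.

\begin{lemma}\label{lem:smith}
Let $p$ be a prime, let $r\ge2$, and put $\ell=(p-1)\binom r2$. There is an idempotent $e\in\Z_{(p)}[\Sigma_\ell]$ with the following property. If $V$ is an $r$-dimensional vector space over an algebraically closed field $k$ of characteristic $p$, then $eV^{\otimes\ell}$ is nonzero, and it is a free $k[C]$-module for every subgroup $C\subseteq\mathrm{GL}(V)$ of order $p$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the partition of $\ell$ with parts $\lambda_i=(p-1)(r-i)$ for $1\leq i\leq r$. The numbers $\lambda_i+r-i$ form the set $B=\{0,p,\dots,(r-1)p\}$. The hook lengths of $\lambda$ are the differences $b-c$ with $b\in B$, $c\notin B$ and $0\le c<b$, so they are prime to $p$. The Young symmetriser satisfies $c_\lambda^2=hc_\lambda$, where $h$ is the product of the hook lengths. Put $e=c_\lambda/h$.

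As $e$ is defined over $\Z_{(p)}$, the $\mathrm{GL}(V)$-module $eV^{\otimes\ell}$ has the same character as in characteristic zero, namely the Schur polynomial $s_\lambda$. So it has highest weight $\lambda$, and by Weyl's formula its dimension is $p^{\binom r2}$.

The simple $\mathrm{SL}_r(k)$-module of highest weight $\lambda$ is the Steinberg module. It has dimension $p^{\binom r2}$, and its restriction to $\mathrm{SL}_r(\mathbf F_p)$ is projective \cite[Ch.9]{Hum}. It is a composition factor of $eV^{\otimes\ell}$, and hence equal to it by dimension. Finally, a generator of $C$ is unipotent, so in a Jordan basis it lies in $\mathrm{SL}_r(\mathbf F_p)$.
\end{proof}

\begin{prop}\label{prop:complex}
If $(\X,\Ot)$ is tame, then there is a nonzero even complex $F$ such that $V_F$ is pointwise projective on $\X'$.
\end{prop}

\begin{proof}
Only finitely many primes divide the orders of the automorphism groups of $\X'$. For each such prime $p$, we will find a nonzero even complex $F_p$ whose bundle has projective fibres at all points of characteristic $p$. The tensor product of a projective representation with any representation is projective, so $F=\bigotimes_pF_p$ will do.

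Let $x$ be a geometric point of $\X'$ of characteristic $p$, and let $g\in\Aut(x)$ have order $p$. By tameness, $g$ fixes no point of the fibre $\Y_x$. So it acts nontrivially on the ring of functions $\cO(\Y_x)=\colim_j(V_{P_j})_x$, whose transition maps are injective. Hence it acts nontrivially on $(V_{P_j})_x$ for all large $j$.

The pairs $(x,g)$ as above form a closed subset of the inertia stack of $\X'$, because the identity section is open and closed. This subset is therefore quasi-compact. The condition that $g$ act nontrivially on $(V_{P_j})_x$ is open. So a single skeleton $P=P_j$, which we may take to have $r\ge2$ cells, works for all pairs $(x,g)$.

Let $\ell$ and $e$ be as in Lemma~\ref{lem:smith}. Then $e$ splits a summand off the $p$-localisation of $P^{\otimes\ell}$. This summand is bounded below, and its homology is finitely generated and free over $\Z_{(p)}$, even, and nonzero. It is therefore the $p$-localisation of a nonzero even complex $F_p$: attach cells one at a time, rescaling each attaching map by an integer prime to $p$. By \eqref{eq:kunneth}, at each point $x$ of characteristic $p$ we have
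\[
(V_{F_p})_x\cong e\,(V_P)_x^{\otimes\ell}
\]
as representations of $\Aut(x)$. By Lemma~\ref{lem:smith}, this is free over every subgroup of order $p$.

By Chouinard's theorem \cite{Cho}, a representation of a finite group in characteristic $p$ is projective if it is projective over every elementary abelian $p$-subgroup. So it remains to show that such a subgroup of $\Aut(x)$ has order at most $p$. By tameness and \eqref{eq:aut}, it embeds in the units of $\operatorname{End}(\fg_x)$. This ring has no zero divisors, since a composite of nonzero power series without constant term over a field is nonzero. The subgroup thus lies in a commutative domain, which has at most $p$ solutions to $z^p=1$.
\end{proof}

\begin{theorem}\label{thm:tamecase}
Let $(\X,\Ot)$ be a tame complex-orientable stack. There is an integer $N$ such that $\Gs(\X,\F)$ is $(-N)$-connective for every quasi-coherent sheaf $\F$. Moreover, for $n\geq 0$, it is $(-n)$-connective if and only if $\uH^s(\X,\pi_*(\MU\otimes\F))=0$ for all $s>n$.
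\end{theorem}

\begin{proof}
Choose $F$ by Proposition~\ref{prop:complex}, and choose $N$ by applying Proposition~\ref{prop:vanish} to $V_F$. For every even complex $P$, Lemma~\ref{lem:modtau} and \eqref{eq:kunneth} give
\[
\pi_{*,s}\bigl(\nu(F\otimes P)\otimes\Gs(\X,\F)/\tau\bigr)\cong\uH^s\bigl(\X',V_F\otimes\pi_*(P\otimes\F)\bigr),
\]
which vanishes for $s>N$. The first claim follows from Proposition~\ref{prop:test}. The second then follows from Corollary~\ref{cor:nak} and Lemma~\ref{lem:modtau}.
\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{thm:tameness}
For a complex-orientable stack $(\X,\Ot)$, the following are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $(\X,\Ot)$ is tame;
\item $\Os(\X)$ is bounded below;
\item $\uH^s(\Y,\cO_\Y)=0$ for all large $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:tamecase}, (a) implies (b). If (b) holds, then $\Os(\X)/\tau$ is bounded below, so (c) holds by Lemma~\ref{lem:modtau} and \eqref{eq:HY}. By Theorem~\ref{thm:class} applied to $\Y$, (c) implies (a).
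\end{proof}

\begin{theorem}\label{thm:main}
Let $(\X,\Ot)$ be a complex-orientable stack and let $n\ge0$. The following are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\Os(\X)$ is $(-n)$-connective;
\item $\uH^s(\X,\pi_t(\MU\otimes\Ot))=0$ for all $t$ and all $s>n$.
\end{enumerate}
For $n=0$, they are also equivalent to each of the following:
\begin{enumerate}[label={\upshape(\alph*)},start=3]
\item the map $\nu(\Ot(\X))\to\Os(\X)$ is an equivalence;
\item the induced map from the $\uE_2$-page of the ANSS to that of the DSS,
\[
\operatorname{Ext}^{s,t}_{\MU_*\MU}(\MU_*,\MU_*\Ot(\X))\to\uH^s(\X,\pi_t\Ot),
\]
is an isomorphism for all $s$ and $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:modtau}, condition (b) says that $\Os(\X)/\tau$ is $(-n)$-connective. So (a) implies (b). If (b) holds, then $\Os(\X)$ is bounded below by \eqref{eq:HY} and Theorem~\ref{thm:tameness}, and (a) follows from Corollary~\ref{cor:nak}.

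Now let $n=0$. Conditions (a) and (c) are equivalent by \ref{S:lim}. The map in (d) is obtained from the map in (c) by taking homotopy groups modulo $\tau$, so (c) implies (d). If (d) holds, then $\Os(\X)/\tau\cong\nu(\Ot(\X))/\tau$ by \ref{S:cell}. The latter is connective, so (b) holds.
\end{proof}

Together with the discussion after Definition~\ref{def:tame}, this proves Theorems~\ref{thmA} and~\ref{thmB}.

\section{Applications}\label{sec:app}

\subsection{Finite group actions}

Let a finite group $G$ act on a complex-orientable $\E_\infty$-ring $E$. Then $\X=[\Spec(\pi_0E)/G]$ carries the structure of a complex-orientable stack, and its quasi-coherent sheaves are the $E$-modules $M$ with a compatible $G$-action; compare \cite[Pr.2.15, Pr.2.16]{MM}. The restriction map $\Gs(\X,M)\to(\nu M)^{hG}$ is an equivalence. Indeed, both sides are $\tau$-complete, and modulo $\tau$ the map identifies their homotopy groups with $\uH^*(G,\pi_*M)$. In this case $\Y=[\Spec(\MU_{2*}E)/G]$.

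\begin{theorem}\label{thm:hfpss}
In this situation, the following are equivalent:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\nu(E^{hG})\to(\nu E)^{hG}$ is an equivalence;
\item the induced map from the ANSS to the HFPSS is an isomorphism on $\uE_2$-pages;
\item $(\nu E)^{hG}$ is bounded below;
\item $\sum_{g\in G}g(a)=1$ for some $a\in\MU_0E$.
\end{enumerate}
If $E$ is even-periodic and Landweber exact, they are also equivalent to:
\begin{enumerate}[label={\upshape(\alph*)},start=5]
\item for no prime $p$ is there an element of $G$ of order $p$ that fixes a geometric point of $\Spec\pi_0E$ of characteristic $p$ and acts trivially on its formal group.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that (a) and (b) are equivalent, and (a) implies (c).

If (c) holds, then $\Y$ is tame by Theorem~\ref{thm:tameness}. By Proposition~\ref{prop:vanish}, taking $G$-invariants is then exact on equivariant modules over $B=\MU_{2*}E$. Apply this to the augmentation $B\otimes\Z[G]\to B$. The invariants of the source are the elements $\sum_gg(b)\otimes g$, so $1=\sum_gg(b)$ for some $b$. The component of $b$ in degree zero satisfies (d).

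If (d) holds, then $\MU_*E$ is a summand of an induced module. So $\uH^s(G,\MU_*E)=0$ for $s>0$, and (a) follows from Theorem~\ref{thm:main}. Finally, (e) is a restatement of tameness, which is equivalent to (c).
\end{proof}

\begin{example}\label{ex:antipodal}
Let $E=\KU^{S^2_+}$, with $C_2$ acting through the antipodal map of $S^2$. This ring is even-periodic and Landweber exact, with $\pi_0E=\Z[\epsilon]/\epsilon^2$. The action fixes the point $(2,\epsilon)$ and is trivial on its formal group, so $(\nu E)^{hC_2}$ is not bounded below. On the other hand, $S^2$ is a finite free $C_2$-complex, so $E^{tC_2}=0$. Hence $M^{hC_2}\cong M_{hC_2}$ for every equivariant $E$-module $M$, and the spectral global sections functor preserves all colimits. So, in contrast to Theorem~\ref{thmB}, the conclusion of \cite[Th.4.14]{MM} does not characterise tameness.
\end{example}

\begin{example}\label{ex:product}
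Let $E_h$ be a Morava E-theory of height $h\ge1$ at the prime $2$, with $C_2$ acting through $[-1]$. Each $E_h$ satisfies (e), so the cohomological condition of Theorem~\ref{thmA} holds for the disjoint union of the stacks $[\Spec(\pi_0E_h)/C_2]$. By \ref{S:mod}, the synthetic global sections of this union are
\[
\prod_h(\nu E_h)^{hC_2}\cong\Bigl(\nu\prod_hE_h\Bigr)^{hC_2}.
\]
A non-principal ultraproduct of the residue fields gives a fixed point of $\Spec\prod_h\pi_0E_h$ of characteristic $2$ and infinite height. There $[-1]$ is the identity, so the displayed object is not bounded below, by Theorem~\ref{thm:tameness}. Theorem~\ref{thmA} therefore fails without quasi-compactness.
\end{example}

\subsection{Other limits and other sheaves}\label{ssec:sheaves}

Write $L_h$ for localisation at the Johnson--Wilson theory $E(h)$ at a prime $p$. By the Hopkins--Ravenel theorem \cite[Ch.8]{Rav}, $L_h$ is smashing and $L_h\Sph$ is $E(h)$-nilpotent; see also \cite[Th.5.3]{HS}. In particular, $L_h\Sph$ is $\MU$-nilpotent, and its modules are the $E(h)$-local spectra.

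\begin{theorem}\label{thm:limits}
Let $R$ be an $\MU$-nilpotent $\E_1$-ring, such as $L_h\Sph$, and let $(M_\alpha)$ be a small diagram of $R$-modules. Then $\nu(\lim M_\alpha)\to\lim\nu M_\alpha$ is an equivalence if and only if the limit of the $\MU_*M_\alpha$ in the derived $\infty$-category of $\MU_*\MU$-comodules is concentrated in degree zero.
\end{theorem}

\begin{proof}
Each $M_\alpha$ is $\MU$-nilpotent, hence $\MU$-nilpotent complete, so $\nu M_\alpha$ is $\tau$-complete by \cite[Pr.A.13]{BHS}. Thus $S=\lim\nu M_\alpha$ is a $\tau$-complete $\nu R$-module. By Proposition~\ref{prop:nilp} and Corollary~\ref{cor:nak}, it is connective if and only if $S/\tau=\lim(\nu M_\alpha/\tau)$ is.

The derived $\infty$-category of comodules is equivalent, compatibly with t-structures, to the $\infty$-category of $\nu\MU$-local modules over $\Sph^{0,0}/\tau$. The latter is closed under limits, and $\MU_*M_\alpha$ corresponds to $\nu M_\alpha/\tau$; see \cite[Th.4.54, Rmk.4.55]{Pst}. So $S/\tau$ is the limit in the statement. It is always coconnective, and we conclude by \ref{S:lim}.
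\end{proof}

A point of an even-periodic refinement has \emph{infinite height} if it has some characteristic $p>0$ and its formal group has zero $p$-series. A noetherian stack has no such points: by Landweber exactness, $p,v_1,v_2,\dots$ would be an infinite regular sequence in the maximal ideal of a noetherian local ring.

\begin{theorem}\label{thm:sheaves}
Let $(\X,\Ot)$ be an even-periodic refinement in which every point of infinite height has an open neighbourhood that is tame over $\MFG$. Let $\F$ be a quasi-coherent sheaf and $n\ge0$. Then $\Gs(\X,\F)$ is $(-n)$-connective if and only if $\uH^s(\X,\pi_*(\MU\otimes\F))=0$ for all $s>n$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:nak} and Lemma~\ref{lem:modtau}, it suffices to assume the vanishing and to show that $\Gs(\X,\F)$ is bounded below. Choose $m$ as in Lemma~\ref{lem:dev}. The short exact sequence of flat abelian groups
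\[
0\to\Z\to\Z[1/m]\oplus\bigoplus_{p\mid m}\Z_{(p)}\to\bigoplus_{p\mid m}\Q\to0
\]
gives, by \ref{S:nu}, a cofibre sequence
\[
\Gs(\X,\F)\to\Gs(\X,\F[1/m])\oplus\bigoplus_{p\mid m}\Gs(\X,\F_{(p)})\to\bigoplus_{p\mid m}\Gs(\X,\F_\Q).
\]
The stack $\X[1/m]$ is tame, so it has finite cohomological dimension by Proposition~\ref{prop:vanish}. The terms involving $\F[1/m]$ and $\F_\Q$ are therefore bounded below, by Lemma~\ref{lem:modtau} and Proposition~\ref{prop:test} with $F=\Sph$. Cohomology commutes with localisation, so we may assume that $\F$ is $p$-local.

Let $\mathsf U_h\subseteq\X$ be the complement of the points of characteristic $p$ and height greater than $h$. This is a quasi-compact open substack. By the hypothesis and quasi-compactness, $\X=\mathsf U\cup\mathsf V$, where $\mathsf U=\mathsf U_h$ for some $h$ and $\mathsf V$ is a quasi-compact open substack that is tame over $\MFG$. The natural map
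\[
\Gs(\X,\F)\to\Gs(\mathsf U,\F)\times_{\Gs(\mathsf U\cap\mathsf V,\F)}\Gs(\mathsf V,\F)
\]
is an equivalence, since both sides are $\tau$-complete and modulo $\tau$ this is the Mayer--Vietoris sequence. The terms for $\mathsf V$ and $\mathsf U\cap\mathsf V$ are bounded below by Theorem~\ref{thm:tamecase}. By assumption $\Gs(\X,\F)/\tau$ is bounded below, and hence so is $\Gs(\mathsf U,\F)/\tau$.

For $U$ affine and \'etale over $\mathsf U$, the ring $\Ot(U)_{(p)}$ is Landweber exact of height at most $h$. Its homology theory therefore vanishes on $E(h)$-acyclic spectra, so its modules are $E(h)$-local. Thus $\Gs(\mathsf U,\F)$ is a $\tau$-complete $\nu L_h\Sph$-module, and it is bounded below by Proposition~\ref{prop:nilp}. It follows that $\Gs(\X,\F)$ is bounded below.
\end{proof}

\subsection{A counterexample from Real bordism}

Let $\MUR$ denote $\MU$ with the $C_2$-action by complex conjugation, and let $\sigma$ be the real sign representation. We use two facts from \cite{HK} and \cite[\S5]{HHR}. Every class in $\pi_{2i}\MU$ refines to an equivariant map $S^{i(1+\sigma)}\to\MUR$. Also, the geometric fixed points of Real bordism are $\mathrm{MO}$, which gives ring maps $\MU\to\mathrm{MO}\to\MUR^{tC_2}$.

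Let $E=\MUP$ be the Thom spectrum of $\Z\times\mathrm{BU}$, again with the action of complex conjugation. This is an even-periodic, Landweber-exact $\E_\infty$-algebra over $\MUR$, and it contains $\MUR$ as a summand of equivariant modules. The group $C_2$ acts trivially on $\pi_0E=L$, and by $[-1]$ on the formal group. For $n\ge1$, let $v_n\in\pi_*\MU$ be the coefficient of $x^{2^n}$ in the $2$-series, and put
\[
M_n=S^{n\sigma}\otimes E[v_n^{-1}],\qquad M=\bigoplus_{n\ge1}M_n.
\]
These are quasi-coherent sheaves on the even-periodic refinement $[\Spec(\pi_0E)/C_2]$. Let $y_n\in\pi_0M_n^{hC_2}$ be the product of the Euler class $S^0\to S^{n\sigma}$ with the unit.

\begin{lemma}\label{lem:euler}
The image of $y_n$ in $[S(r\sigma)_+,M_n]^{C_2}$ is zero for $r\le n$, and nonzero for $r=n+1$.
\end{lemma}

\begin{proof}
The composite $S(r\sigma)_+\to S^0\to S^{n\sigma}$ is equivariantly null for $r\le n$, which proves the first claim.

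Put $j=2^n-1$, and choose polynomial generators $x_i\in\pi_{2i}\MU$. Modulo the $x_i$ with $i\ne j$, we have $v_n=cx_j$ with $c$ odd. Form an equivariant $\MUR$-module $K$ from $\MUR$ by coning off refinements of the $x_i$ with $i\neq j$, and then inverting a refinement of $v_n$. Then $\pi_*K=\Z[1/c][x_j^{\pm1}]$, and the projection $E\to\MUR$ induces an equivariant map $E[v_n^{-1}]\to K$ that preserves the units.

The cofibre of $\tau_{\ge0}K\to K$ is $(-2j)$-truncated, and $n-2j<0$. So the map
\[
[S((n+1)\sigma)_+,S^{n\sigma}\otimes\tau_{\ge0}K]^{C_2}\to[S((n+1)\sigma)_+,S^{n\sigma}\otimes K]^{C_2}
\]
is a bijection. It thus suffices to detect the Euler class with coefficients in $\tau_{\ge0}K$. Under the map $\tau_{\ge0}K\to\mathrm H\mathbf F_2$, it goes to $w_1^n\in\uH^n(\mathbf{RP}^n,\mathbf F_2)$, which is nonzero.
\end{proof}

\begin{theorem}\label{thm:counter}
We have $\uH^s(C_2,\MU_*M)=0$ for all $s>0$, but the map $\nu(M^{hC_2})\to(\nu M)^{hC_2}$ is not an equivalence.
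\end{theorem}

\begin{proof}
Over a field of characteristic $2$ in which $v_n\ne0$, the $2$-series is nonzero, so $[-1]$ is not the identity. Thus $E[v_n^{-1}]$ satisfies the conditions of Theorem~\ref{thm:hfpss}. Condition (d) there shows that $\uH^s(C_2,\MU_*M_n)=0$ for $s>0$, and the first claim follows by taking the direct sum. By Theorem~\ref{thm:tamecase}, the map $\nu(M_n^{hC_2})\to(\nu M_n)^{hC_2}$ is an equivalence for each $n$.

Suppose that the same were true for $M$. By Lemma~\ref{lem:modtau} with $s=0$, we would have
\[
\MU_*(M^{hC_2})\cong(\MU_*M)^{C_2}\cong\bigoplus_n(\MU_*M_n)^{C_2}\cong\bigoplus_n\MU_*(M_n^{hC_2}).
\]
So the cofibre $C$ of the natural map
\[
\theta\colon\bigoplus_nM_n^{hC_2}\to M^{hC_2}
\]
would be $\MU$-acyclic. Homotopy orbits commute with sums, so $C$ is also the cofibre of $\bigoplus_nM_n^{tC_2}\to M^{tC_2}$. It is therefore a module over $\MUR^{tC_2}$, and so a retract of $\MU\otimes C$. Hence $C=0$, and $\theta$ would be an equivalence.

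However, $M^{hC_2}=\lim_r\map^{C_2}(S(r\sigma)_+,M)$. By Lemma~\ref{lem:euler}, for each $r$ only finitely many $y_n$ have nonzero restriction to $S(r\sigma)$. The sums of these restrictions form an element of $\lim_r[S(r\sigma)_+,M]^{C_2}$, which lifts to some $y\in\pi_0M^{hC_2}$ by the Milnor sequence. The projection of $y$ to $\pi_0M_n^{hC_2}$ agrees with $y_n$ on $S((n+1)\sigma)$, so it is nonzero for every $n$. An element in the image of $\theta$ has only finitely many nonzero projections. This is a contradiction.
\end{proof}

Theorems~\ref{thm:sheaves} and~\ref{thm:counter}, together with \ref{S:lim}, prove Theorem~\ref{thmD}.

\end{document}
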